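\documentclass[nofootinbib,a4paper,aps,prd,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Accretion disk properties around rotating regular black holes: sharp efficiency bounds and flux at all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Novikov-Thorne-Page disks around Kerr-like black holes with an arbitrary radial mass function, assuming that the tangential pressure $P_\perp$ is non-negative on the equatorial plane outside the horizon. We prove that co-rotating disks are at least as efficient as Kerr disks with the same mass and spin. The same holds for counter-rotating disks if $P_\perp\ge9\rho/16$, where $\rho$ is the energy density, and this constant is optimal. We also find the exact maximum efficiency allowed by $P_\perp\ge\bar w\rho$. It equals the extreme Kerr value, $42.3\%$, for $\bar w\ge3/4$. For smaller $\bar w$ it equals $1-\sqrt{\bar w}/(2-\sqrt{1-\bar w})$ and is attained by regular black holes. Finally, we give conditions under which the flux, temperature and differential luminosity of a co-rotating disk exceed the Kerr values at every radius of the Kerr disk. All Dymnikova and Fan-Wang black holes satisfy them. The enhancements found numerically for static samples of these solutions therefore hold for every allowed charge and spin.
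\end{abstract}

\maketitle

\section{Introduction}

Regular black holes (RBHs) replace the central singularity of a black hole (BH) with a core of finite density. The Bardeen and Hayward metrics are the best known examples \cite{Bardeen,Hayward}. Non-linear electrodynamics (NLED) supplies sources for such geometries \cite{Bronnikov}, including the electric solution of Dymnikova \cite{Dymnikova} and the magnetic solutions of Fan and Wang \cite{FanWang}. Rotating versions are usually obtained by inserting the static mass function into the G\"urses-G\"ursey metric \cite{GG,BambiModesto}.

Thin accretion disks \cite{Novikov,Thorne} probe these spacetimes close to the horizon. Kurmanov et al.~\cite{Kurmanov} computed the innermost stable circular orbit (ISCO), flux, temperature, differential luminosity and efficiency of static Dymnikova and Fan-Wang BHs. For the charges they sampled, the disks are brighter and more efficient than in the Schwarzschild case. Similar results hold for the static Bardeen and Hayward metrics \cite{Akbarieh}. With rotation, enhancements over Kerr were found numerically for the Hayward \cite{Boshkayev} and exponential \cite{Li} mass functions. In Ref.~\cite{Boshkayev}, the largest efficiency in the whole family was that of the extreme Kerr BH.

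Each of these studies treats specific metrics at selected parameter values. Energy conditions have given model-independent bounds on the ISCO radius \cite{CenSong} and on horizons, photon spheres and shadows \cite{Vertogradov,Walia}, but for static spacetimes. Near-horizon orbits of general rotating BHs were analyzed in Ref.~\cite{Zaslavskii}. We are not aware of corresponding bounds on the emission of disks around rotating BHs.

In this article we derive such bounds for arbitrary mass function and spin. They show when the enhancement over Kerr must occur, when it can fail, and how large the efficiency can become. In particular, they turn the findings of Ref.~\cite{Kurmanov} into proved inequalities and extend them to all spins.

The paper is arranged as follows. Sec.~\ref{sez2} introduces the spacetimes and their circular orbits. Sec.~\ref{sez3} deals with flux, temperature and luminosity, and Sec.~\ref{sez4} with the efficiency. Conclusions are drawn in Sec.~\ref{sez5}.\footnote{We set $G=c=1$. A prime denotes $d/dr$.}

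\section{Rotating regular spacetimes: Dymnikova, Fan-Wang and general mass functions}\label{sez2}

The G\"urses-G\"ursey line element is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2rM(r)+a^2$. On the equatorial plane its source has \cite{GG,Burinskii}
\begin{equation}
\rho=-P_r=\frac{M'}{4\pi r^2},\qquad P_\perp=-\frac{M''}{8\pi r},\qquad w\equiv\frac{P_\perp}{\rho}=-\frac{rM''}{2M'} .
\end{equation}
A Maxwell field has $w=1$. For $a\neq0$ we regard this as an effective source, and do not assume that it derives from the NLED Lagrangian of the static solution.

Throughout, $\Delta$ has a largest zero $r_H>0$, and $M$ is twice continuously differentiable for $r\ge r_H$, with
\begin{equation}\label{hyp}
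M''\le0\quad(r\ge r_H),\qquad M(\infty)=m<\infty .
\end{equation}
This is the strong energy condition, imposed only on the equatorial plane outside the horizon. It implies $M'\ge0$ and $rM'\to0$. Also $m\ge M(r_H)=(r_H^2+a^2)/2r_H\ge|a|$.

It is convenient to define
\begin{equation}
K=M-rM',\qquad \kappa=\frac{rK'}{K}=-\frac{r^2M''}{K}.
\end{equation}
Since $r(\Delta/r^2)'=2(rK-a^2)/r^2$, we have $r_HK(r_H)\ge a^2$. By Eq.~\eqref{hyp}, $K$ is non-decreasing. It cannot vanish on an interval, since $\Delta$ would vanish there too. Hence
\begin{equation}\label{Kpos}
rK>a^2,\qquad \kappa\ge0\qquad(r>r_H).
\end{equation}

With $y=r/l$, the Dymnikova and Fan-Wang mass functions and their pressure ratios are
\begin{equation}\label{models}
M_D=\frac{2m}{\pi}\left(\arctan y-\frac{y}{1+y^2}\right),\quad w_D=\frac{y^2-1}{y^2+1};\qquad
M_{FW}=\frac{my^3}{(1+y)^3},\quad w_{FW}=\frac{y-1}{y+1}.
\end{equation}
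Both profiles are convex for $r<l$ and concave for $r>l$. As $K(0)=0$ and $K'=-rM''$, one has $K<0$ for $0<r\le l$. The inequality $K(r_H)\ge0$ does not rely on Eq.~\eqref{hyp}, so it forces $r_H>l$. Thus Eq.~\eqref{hyp} holds for every BH in both families. The same argument applies to the mass functions of Refs.~\cite{Bardeen,Hayward,Li}.

\subsection{Circular orbits}

We take the angular velocity $\Omega$ positive, so that $a<0$ describes counter-rotation. Let
\begin{equation}
f=1-\frac{2M}{r},\quad b=\frac ar,\quad D=f+b^2,\quad u=\sqrt{\frac Kr},\quad p=u-b,\quad N=D-p^2,\quad \gamma=\frac{p^2}{N}.
\end{equation}
Eq.~\eqref{Kpos} gives $p>0$. Equatorial geodesics with specific energy $E$ and angular momentum $L=J+aE$ obey
\begin{equation}
\left(\frac{dr}{d\tau}\right)^2=E^2-U,\qquad U=f\left(1+\frac{J^2}{r^2}\right)+\frac{a^2+2aEJ}{r^2}.
\end{equation}
Where $N>0$, the conditions $U=E^2$ and $U'=0$ are solved by
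\begin{equation}\label{EJ}
E=\frac{N+up}{\sqrt N}=\sqrt N+u\sqrt\gamma,\qquad J=r\sqrt\gamma,\qquad \Omega=\frac{u}{r(1+bu)} .
\end{equation}
On these orbits $r^2U''=2u^2S$, where
\begin{equation}\label{S}
S=1+\kappa-(3-\kappa)\gamma .
\end{equation}
Radial stability therefore means $S>0$. Direct differentiation gives
\begin{equation}\label{der}
\begin{gathered}
rD'=2p(u+b),\qquad rp'=\tfrac12(1+\kappa)u-p,\qquad rN'=(3-\kappa)up,\\
r\gamma'=\gamma\left(\frac upS-2\right),\qquad J'=\frac{uS}{2\sqrt N},\qquad E'=\frac urJ' .
\end{gathered}
\end{equation}
Using $N+2up+u^2=f+2u^2=1-2M'$, we also obtain
\begin{equation}\label{bind}
1-E^2=2M'+(1-\gamma)u^2 .
\end{equation}

\subsection{The inner edge of the disk}

The disk is the maximal interval $(r_i,\infty)$ outside the horizon on which $N>0$ and $S>0$. When there is a single band of stable orbits, $r_i$ is the ISCO radius. On the disk $E$ increases towards $1$. The orbits are also vertically stable, because the squared vertical frequency is proportional to $L^2+a^2(1-E^2)$, as in Kerr. Quantities at $r_i$ are understood as limits.

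We claim that
\begin{equation}\label{edge}
\gamma=\frac{1+\kappa}{3-\kappa},\qquad 0\le\kappa<3\qquad\text{at }r=r_i .
\end{equation}
Note first that $u\sqrt\gamma<E<1$. If $r_i>r_H$, then $\gamma$ is bounded and $N=p^2/\gamma$ stays away from zero. Hence $S(r_i)=0$, which is Eq.~\eqref{edge}.

If $r_i=r_H$, then $p^2<D\to0$. This is impossible for $a=0$, where $rD'=2p^2<2D$ prevents $D$ from vanishing. Thus $u=b>0$ at the horizon, and l'H\^opital's rule with Eq.~\eqref{der} gives $D/p^2\to4/(1+\kappa)$. Since $1/\gamma=D/p^2-1$ and $\gamma$ is bounded, Eq.~\eqref{edge} follows again.

Now $\gamma(r_i)\ge1/3$ and $\gamma(\infty)=0$, so there is a largest radius $r_*\ge r_i$ at which $\gamma=1/3$. At $r_*$ we put $z=p/u$ and $\alpha=1-2M'$, and define
\begin{equation}
X(z)=1+2z+3z^2,\qquad A(z)=(1-z)\sqrt{X(z)} .
\end{equation}
Since $N=3p^2$ there, $\alpha=u^2X>0$. Together with $b=(1-z)u$ and Eq.~\eqref{bind}, this gives
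\begin{equation}\label{star}
r_*=\frac{KX}{\alpha},\qquad \frac{a\sqrt\alpha}{K}=A(z),\qquad E_*^2=\alpha\left(1-\frac{2}{3X}\right).
\end{equation}
One has $1-A^2=z^3(4-3z)$ and $dA/dz=-6z^2/\sqrt X$. Thus $A$ decreases, with $A(0)=1$, $A(1)=0$ and $A(4/3)=-1$.

A subscript $0$ will denote the Kerr BH with the same $m$ and $a$, and $r_0$ its ISCO radius. Setting $\alpha=1$ and $K=m$ in Eq.~\eqref{star} recovers the known relations \cite{Bardeen70,BPT}
\begin{equation}\label{kerr}
r_0=mX_0,\qquad \frac am=A(z_0),\qquad E_0^2(r_0)=1-\frac{2}{3X_0},
\end{equation}
where $X_0=X(z_0)$.

For $r>r_0$ we have $D\ge D_0$ and $0<p\le p_0$, because $K\le M\le m$. Hence $N\ge N_0>0$, $\gamma\le\gamma_0<1/3$ and $S>0$. For either sense of rotation, therefore,
\begin{equation}\label{radius}
r_i\le r_*\le r_0 .
\end{equation}
If $M'(r_0)>0$, then $\gamma(r_0)<1/3$ and $r_i<r_0$.

\section{Flux, temperature and differential luminosity of thin disks}\label{sez3}

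For a constant accretion rate $\dot{\rm m}$ and no torque at $r_i$, the flux is \cite{Thorne}
\begin{equation}
\mathcal F=-\frac{\dot{\rm m}}{4\pi r}\frac{\Omega'}{(E-\Omega L)^2}\int_{r_i}^r(E-\Omega L)L'\,d\tilde r .
\end{equation}
The temperature is $T\propto\mathcal F^{1/4}$, and the differential luminosity is $d\mathcal L_\infty/d\ln r=4\pi r^2E\mathcal F$. Eqs.~\eqref{EJ} and \eqref{der} give $E-\Omega L=\sqrt N/(1+bu)$ and $L'=(1+bu)J'$, so
\begin{equation}\label{flux}
\mathcal F=\frac{\dot{\rm m}\,(3-\kappa)\,u}{8\pi r^3N}\,I,\qquad I=\frac12\int_{r_i}^ruS\,d\tilde r .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Let $0\le a<m$. Suppose that $\rho>0$ and $8/9\le w\le1$ for $r\ge r_0$, and that}
\begin{equation}\label{Q}
Q^2\equiv\lim_{r\to\infty}2r^2M'\le\tfrac{16}{9}(m^2-a^2).
\end{equation}
\emph{Then $\mathcal F$, $T$ and $d\mathcal L_\infty/d\ln r$ strictly exceed their Kerr values, at equal $\dot{\rm m}$, for every $r\ge r_0$.}
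\medskip

Two effects compete. The smaller enclosed mass lowers the prefactor in Eq.~\eqref{flux}, while the greater stability of the orbits raises $I$. We bound each in turn. In the rest of this section $m=1$ and $v=r_0/r\in(0,1]$.

\subsection{Size of the deviations from Kerr}

Let $\delta=1-K$ and $\delta_M=1-M$. By hypothesis $r^{16/9}M'$ is non-increasing and $r^2M'$ is non-decreasing. Integrating to infinity gives $rM'\le\delta_M\le\frac97rM'$. Since $\delta=\delta_M+rM'$ and $\kappa K=-r\delta'=2wrM'$,
\begin{equation}\label{delta}
\delta\le2\delta_M\le\tfrac98\delta,\qquad \tfrac34\delta\le\kappa K\le\delta .
\end{equation}
Thus $r^{3/4}\delta$ is non-increasing, while $r\delta$ is non-decreasing with limit $Q^2$. From Eqs.~\eqref{kerr} and \eqref{Q},
\begin{equation}\label{Qr}
\frac{Q^2}{r_0}\le\frac{16}{9}\,z_0^2(4-3z_0)\,\frac{z_0}{X_0}\le\frac{16}{9}\cdot\frac{256}{243}\cdot\frac{1}{2+2\sqrt3}<\frac7{20}.
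\end{equation}
Consequently $\delta\le7v/20$ and $\kappa<1$.

Next let $\nu=N/N_0-1$ and $s=1-N_0/N$. With $\Pi=p_0^2-p^2$, we have
\begin{equation}\label{dN}
N-N_0=\frac{2\delta_M}{r}+\Pi,\qquad 2(u_0p_0-up)=\frac\delta r+\Pi,\qquad 0\le\Pi\le\frac{p_0}{u_0}\frac\delta r .
\end{equation}
The last bound uses $p_0-p=u_0-u$ and $p/u\le p_0/u_0$, valid for $a\ge0$. At $r_0$ one has $N_0=3z_0^2/r_0$, so
\begin{equation}
\nu(r_0)\le\frac{16}{27}\,\frac{z_0(4-3z_0)(9/8+z_0)}{X_0}\le\frac{16}{27}\cdot\frac56<\frac12 .
\end{equation}
The middle inequality follows from $3z^3\ge2z^2-z/3$, which gives
\[
\tfrac56X-z(4-3z)\left(\tfrac98+z\right)\ge\tfrac56-\tfrac{19}6z+\tfrac{31}8z^2>0 .
\]
Eqs.~\eqref{der}, \eqref{delta} and \eqref{dN} imply $r(N-N_0)'\le-\frac32(\delta/r+\Pi)\le-\frac43(N-N_0)$. Since $N$ increases, $r^{4/3}s$ is non-increasing. As $s(r_0)<1/3$,
\begin{equation}\label{sb}
s\le\frac v3,\qquad \nu=\frac{s}{1-s}\le\frac{3s}{3-v}\le\frac{v}{3-v}.
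\end{equation}

We also need two estimates for the Kerr disk. Let $e=3\gamma_0\le1$. Since $u_0\ge p_0$, Eq.~\eqref{der} gives $re'\ge-e(1+e)$. With $e(r_0)=1$, this integrates to
\begin{equation}\label{e}
e\ge\frac{v}{2-v}.
\end{equation}
Writing $I_0=\frac12\sqrt{r_0}\,\Phi$, we then have
\begin{equation}\label{Phi}
\Phi=\int_v^1\tilde v^{-3/2}(1-e)\,d\tilde v\le\int_v^1\frac{2(1-\tilde v)}{\tilde v^{3/2}(2-\tilde v)}\,d\tilde v\le v^{-2/3}(1-v)^2 .
\end{equation}
Comparing derivatives reduces the last step to $3v^{1/6}\le(1+2v)(2-v)$. For $v\ge1/2$ the right side is at least $3$. For $v\le1/2$ it is at least $2+2v$, and the arithmetic-geometric mean inequality gives $2+2v\ge6[(2/5)^5\,2v]^{1/6}\ge3v^{1/6}$.

\subsection{Comparison of the two effects}

Consider first the prefactor. Eq.~\eqref{delta} gives $(1-\kappa/3)\,u/u_0\ge(1-4\delta/3)/\sqrt K$. To treat the extra factor $E$ in the luminosity, put $\zeta=u_0p_0/(N_0+u_0p_0)$. By Eqs.~\eqref{delta} and \eqref{dN}, $N+up\ge N_0+u_0p_0+\frac12(N-N_0)$. Hence
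\begin{equation}
\frac{E}{E_0}\ge\frac{1+(1-\zeta)\nu/2}{\sqrt{1+\nu}}\ge1-\zeta+\frac{\zeta}{\sqrt{1+\nu}}\ge\frac1{1+\zeta\nu/2}.
\end{equation}
Moreover $\zeta\le v$. Indeed, $\zeta=Z/(r-1-Z)$ with $Z=p_0/u_0=1-(1-z_0)\sqrt v$, and
\[
Z(1+v)\le1-v+2z_0\le r_0-v=v(r-1).
\]
Both $\mathcal F/\mathcal F_0$ and $E\mathcal F/(E_0\mathcal F_0)$ are therefore at least $I/(RI_0)$, where
\begin{equation}
R=\frac{\sqrt K}{1-4\delta/3}\,H,\qquad H=(1+\nu)\left(1+\frac{v\nu}2\right).
\end{equation}

From Eq.~\eqref{sb}, $H-1\le\nu(1+v)\le3s(1+v)/(3-v)$, and so $H\le(3+v^2)/(3-v)$. Since
\[
(3-v)\left(1-\tfrac{7}{15}v\right)-(1-v)(3+v^2)=v\left(\tfrac35-\tfrac8{15}v+v^2\right)>0,
\]
we get $(1-v)H\le1-4\delta/3$. Using also $\sqrt K\le1-\delta/2$ and Eq.~\eqref{Phi}, we find
\begin{equation}\label{loss}
(R-1)\Phi\le\frac56\,\delta\,v^{-2/3}(1-v)+3s\,v^{-2/3}\,\frac{(1+v)(1-v)^2}{3-v}.
\end{equation}

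We turn to the integral. Since $p^2\le Kp_0^2$, we have $\gamma\le\gamma_0K(1-s)$. For $\delta\le2/5$, Eq.~\eqref{delta} gives
\[
\sqrt K(1+\kappa)\ge\frac{1-\delta/4}{\sqrt{1-\delta}}\ge1+\frac\delta4,\qquad
K^{3/2}\left(1-\frac\kappa3\right)\le\left(1-\frac\delta2\right)\left(1-\frac{5\delta}4\right)\le1-\frac{3\delta}2 .
\]
Recalling that $S_0=1-e$ and $s\le1/3$, we obtain
\begin{equation}
\frac{uS}{u_0}-S_0\ge\frac\delta4+e\left[1-(1-s)\left(1-\frac{3\delta}2\right)\right]\ge\left(\frac14+e\right)\delta+es .
\end{equation}
We integrate this from $r_0$ and discard the positive contribution of $(r_i,r_0)$ to $I$. The monotonicity of $r^{3/4}\delta$ and $r^{4/3}s$ then gives
\begin{equation}
\frac{2(I-I_0)}{\sqrt{r_0}}\ge\delta\,v^{-3/4}\int_v^1\tilde v^{-3/4}\left(\tfrac14+e\right)d\tilde v+s\,v^{-4/3}\int_v^1\tilde v^{-1/6}e\,d\tilde v .
\end{equation}
By Eq.~\eqref{e}, $\frac14+e\ge\frac29(1+3v)\ge\frac89v^{3/4}$, where the first step amounts to $24v^2-13v+2\ge0$. In the second integral we use $\tilde v^{-1/6}\ge1$ and bound the convex function $\tilde v/(2-\tilde v)$ by its midpoint value. The outcome is
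\begin{equation}\label{gain}
\frac{2(I-I_0)}{\sqrt{r_0}}\ge\frac89\,\delta\,v^{-3/4}(1-v)+s\,v^{-4/3}\,\frac{(1+v)(1-v)}{3-v}.
\end{equation}

For $v<1$, the first term of Eq.~\eqref{gain} exceeds the first term of Eq.~\eqref{loss}. The same holds for the second terms, because $27v^2(1-v)^3\le2916/3125<1$. Thus $I>RI_0$ for $r>r_0$. At $r_0$ itself $\mathcal F>0=\mathcal F_0$, since $r_i<r_0$. This proves Result 1.

Some lower bound on $w$ is necessary. Take the power law $m-M\propto r^{1-2w}$ of Ref.~\cite{Kim}, with $1/2<w<3/4$. Since $uS/2=(ru)'+O(r^{-3/2})$, one has $I=\sqrt{Kr}+O(1)$. Then $\mathcal F/\mathcal F_0=(1-\kappa/3)K/m+O(r^{-1/2})$, which is below $1$ at large $r$.

\subsection{The Dymnikova and Fan-Wang disks}

For both profiles in Eq.~\eqref{models}, $2rM-r^2$ is a decreasing convex function of $l$ at fixed $r$. At $l=0$ it is at most $1$. It is non-positive at $l=l_1$, with $l_1=8/27$ for Fan-Wang and $l_1=2/\pi$ for Dymnikova. These values follow from $2M_{FW}/r\le8/(27l)$ and $M_D'\le1/(\pi l)$.

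At the horizon $2rM-r^2=a^2$. Every BH therefore has $l\le l_1$ and, by convexity, $a^2\le1-l/l_1$. It follows that
\begin{equation}
Q_{FW}^2=6l\le\frac{16}9(1-a^2),\qquad Q_D^2=\frac{8l}\pi\le\frac{16}{\pi^2}(1-a^2),
\end{equation}
so Eq.~\eqref{Q} holds. Eq.~\eqref{Qr} uses only Eq.~\eqref{Q}, and gives $r_0>17l$ and $r_0>7l$ respectively. In both cases $8/9\le w<1$ for $r\ge r_0$.

Result 1 thus applies to all Dymnikova and Fan-Wang BHs with $l>0$ and $a\ge0$, including the extreme ones. It also applies to charged Kerr-Newman BHs.

\section{Efficiency of the conversion of mass into radiation}\label{sez4}

As in Ref.~\cite{Kurmanov}, we neglect photon capture and define the efficiency by $\epsilon=1-E(r_i)$. Since $E$ increases along the disk, $\epsilon\ge1-E_*$. At $r_*$, Eq.~\eqref{star} and $X\ge1$ give
\begin{equation}\label{mK}
\frac mK\ge\frac MK=1+\frac{X(1-\alpha)}{2\alpha}\ge\frac{1+\alpha}{2\alpha}\ge\frac1{\sqrt\alpha},
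\qquad\text{hence}\qquad |A(z)|\ge\frac{|a|}{m}.
\end{equation}

\subsection{Co-rotating disks}

\noindent\textbf{Result 2.} \emph{For $a\ge0$,}
\begin{equation}\label{pro}
\epsilon\ge1-(1-\epsilon_0)\sqrt{1-2M'(r_0)}\ge\epsilon_0 .
\end{equation}
\emph{Equality $\epsilon=\epsilon_0$ holds only if the metric is Kerr for $r\ge r_0$.}
\medskip

Indeed, Eq.~\eqref{mK} gives $A(z)\ge A(z_0)$, so $z\le z_0$ and $X\le X_0$. Eq.~\eqref{star} then yields $E_*^2\le\alpha(1-\epsilon_0)^2$. By Eq.~\eqref{radius} and concavity, $\alpha\le1-2M'(r_0)$, which proves Eq.~\eqref{pro}. If $\epsilon=\epsilon_0$, then $M'(r_0)=0$, and so $M=m$ for $r\ge r_0$.

\subsection{Counter-rotating disks}

\noindent\textbf{Result 3.} \emph{For $a<0$, one always has $\epsilon\ge1-5/(3\sqrt3)$, the value for the extreme Kerr BH. If $P_\perp\ge\frac9{16}\rho$ for $r\ge r_*$, then $\epsilon\ge\epsilon_0$, strictly if $\rho(r_*)>0$. The constant $9/16$ cannot be lowered.}
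\medskip

A concave $M$ lies below its tangent at $r_*$. Therefore
\[
0=\Delta(r_H)\ge\alpha r_H^2-2Kr_H+a^2\ge a^2-K^2/\alpha .
\]
This gives $|A(z)|\le1$, so $1<z\le4/3$ and $6<X\le9$. Then $E_*^2\le25/27$, which is the first claim.

For the second claim let $\mu=1-\alpha=2M'(r_*)$. By Eqs.~\eqref{star} and \eqref{kerr},
\begin{equation}\label{diff}
\frac32\left[(1-\epsilon_0)^2-E_*^2\right]=\left(\frac32-\frac1X\right)\mu-\left(\frac1{X_0}-\frac1X\right).
\end{equation}
We may assume $\mu\le1/2$, since otherwise $E_*^2<1/2$ and there is nothing to prove. For $1<z\le4/3$,
\begin{equation}\label{slope}
-\frac{d(1/X)}{d\ln|A|}=\frac{(z-1)(1+3z)}{3z^2X}\le\frac5{144}.
\end{equation}
Equality holds at $z=4/3$, and the expression is increasing because its logarithmic derivative is at least $3+\frac35-2-\frac43>0$.

The pressure condition makes $r^{9/8}M'$ non-increasing, so $m-M\le8rM'$ and $m\le K+9rM'$ at $r_*$. With $B=9X/2-1>26$, this gives
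\begin{equation}
\ln\frac{A(z)}{A(z_0)}=\ln\frac{m\sqrt\alpha}{K}\le\ln\frac{1+B\mu}{\sqrt{1-\mu}}\le\left(B+\frac12\right)\mu .
\end{equation}
The last inequality is strict for $0<\mu\le1/2$, because the difference of its two sides has derivative $B^2\mu/(1+B\mu)-\mu/(2-2\mu)>0$. By Eq.~\eqref{slope}, the right side of Eq.~\eqref{diff} is then at least
\[
\mu\left[\frac32-\frac1X-\frac5{288}(9X-1)\right].
\]
The bracket decreases on $6\le X\le9$ and vanishes at $X=9$. The second claim follows.

To prove optimality, take $M=m-\lambda r^{1-2w}$ with constant $w\in(1/2,9/16)$. Fix $a>-m$ and let $\lambda>0$ be small, so that a horizon exists and $\mu=O(\lambda)$. Now $m-K=2wrM'/(2w-1)$, which gives
\[
\ln\frac{A(z)}{A(z_0)}=\left(\frac{2wX_0}{2w-1}-1\right)\frac\mu2+O(\mu^2).
\]
Also $E(r_i)=E_*+O(\mu^2)$, since $r_*-r_i=O(\mu)$ and $E'(r_i)=0$. Eq.~\eqref{diff} becomes $(1-\epsilon_0)^2-(1-\epsilon)^2=C(a)\mu+O(\mu^2)$, with
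\begin{equation}
\lim_{a\to-m}C(a)=\frac5{48}\,\frac{16w-9}{2w-1}<0 .
\end{equation}
For $a$ close to $-m$ and small $\lambda$, these disks are less efficient than Kerr disks.

\subsection{The maximum efficiency}

\noindent\textbf{Result 4.} \emph{Suppose that $P_\perp\ge\bar w\rho$ at $r_i$, with $\bar w>0$. For any spin and either sense of rotation,}
\begin{equation}\label{max}
\epsilon\le\epsilon_{\max}(\bar w)=
\begin{cases}
1-\dfrac{\sqrt{\bar w}}{2-\sqrt{1-\bar w}}, & \bar w\le3/4,\\[3mm]
1-\dfrac1{\sqrt3}, & \bar w\ge3/4.
\end{cases}
\end{equation}
\emph{The bound is attained for every $\bar w$, even if $P_\perp\ge\bar w\rho$ is required for all $r\ge r_H$.}
\medskip

The hypothesis reads $2M'\le\kappa u^2/\bar w$. At $r_i$, Eqs.~\eqref{bind} and \eqref{edge} give
\begin{equation}\label{Gamma}
1\le E^2+(\Gamma-1)\gamma u^2,\qquad \Gamma=\frac{(3-\kappa)(1+\kappa/\bar w)}{1+\kappa}.
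\end{equation}
By Eq.~\eqref{EJ}, $\gamma u^2\le E^2$, so $E^2\ge1/\max(1,\Gamma)$. We can write
\[
\bar w\,\Gamma=5-\bar w-(1+\kappa)-\frac{4(1-\bar w)}{1+\kappa}.
\]
For $\bar w\ge3/4$, the maximum over $\kappa\ge0$ is $\Gamma=3$, at $\kappa=0$. For $\bar w<3/4$ it is $\Gamma=(2-\sqrt{1-\bar w})^2/\bar w$, at $\kappa=\bar\kappa\equiv2\sqrt{1-\bar w}-1\in(0,1)$. This proves Eq.~\eqref{max}.

For $\bar w\ge3/4$ the extreme Kerr BH attains the bound. For $\bar w<3/4$, choose units with $r_H=1$ and take $a>0$, with
\begin{equation}
a^2=\frac{1}{1+\bar\kappa/\bar w},\qquad M(1)=\frac{1+a^2}2,\qquad M'(1)=\frac{1-a^2}2 .
\end{equation}
For $r\ge1$ define $M$ by
\begin{equation}
rM''=-2wM',\qquad rw'=2w^2(1-w),\qquad w(1)=\bar w .
\end{equation}
Then $w$ increases to $1$, so Eq.~\eqref{hyp} holds and $\bar w\rho\le P_\perp\le\rho$. At $r=1$ we have $D=p=0$ and $\kappa=\bar\kappa$. For $r>1$ we have $rK>a^2$, and hence $D>0$.

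It remains to show that the disk reaches the horizon. From $\kappa=2wM'/u^2$ one finds $r\kappa'=\kappa(1-\kappa-2w^2)$. Thus $0<\kappa<1$ everywhere, and $r\kappa'\ge-\kappa(1+\kappa)$. By Eq.~\eqref{der}, the function $W=NS=(1+\kappa)D-4p^2$ satisfies
\begin{equation}
rW'+\frac{3-\kappa}{2}W=D\left[\frac{(3-\kappa)(1+\kappa)}2+r\kappa'\right]\ge\frac32D(1-\kappa^2)>0 .
\end{equation}
Since $W(1)=0$, it follows that $W>0$ for $r>1$. Then $(1+\kappa)N=W+(3-\kappa)p^2>0$, and so $S>0$. Hence $r_i=1$, where $N=0$ and
\[
E^2=\gamma u^2=a^2\,\frac{1+\bar\kappa}{3-\bar\kappa}=\frac1\Gamma .
\]
The bound is attained, which completes the proof.

These BHs can be given a regular core. Since $M(1)>M'(1)/3$, the density extends inward as a smooth non-increasing function of $r$, constant near $r=0$, that encloses the mass $M(1)$.

The bound is also approached by non-extreme BHs. Lowering $a$ slightly at fixed $M(r)$ makes the horizon non-degenerate and preserves $N,S>0$ outside any given radius larger than $1$.

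For instance, Eq.~\eqref{max} gives $45.3\%$, $55.9\%$ and $69.9\%$ for $\bar w=1/2$, $1/4$ and $1/10$. It tends to $100\%$ as $\bar w\to0$.

\subsection{The Dymnikova and Fan-Wang efficiencies}

Close to the horizon these models can have $w<9/16$, so Results 3 and 4 need a further check. We show that, outside the horizon,
\begin{equation}\label{two}
\kappa+4w>3,\qquad\text{and}\qquad w<\tfrac9{16}\ \Rightarrow\ \kappa>\tfrac32 .
\end{equation}

For Fan-Wang, $K>0$ means $y>2$, and $\kappa=6(y-1)/[(y+1)(y-2)]$. Hence $\kappa+4w>4-2/(y+1)>3$. If $w<9/16$, then $y<4$ and $\kappa>9/5$.

For Dymnikova, $K\propto h-k$ with $h=\arctan y-y/(1+y^2)$ and $k=2y^3/(1+y^2)^2$. At $y=\sqrt3$ one has $h=\pi/3-\sqrt3/4<3\sqrt3/8=k$. The exterior therefore lies in $y>\sqrt3$, where $w>1/2$ and $k$ decreases. If $w\ge3/4$, Eq.~\eqref{two} is immediate. Otherwise $y<\sqrt7$, and $h/k<h(\sqrt7)/k(\sqrt7)<0.88/0.57<5/3$. Then $\kappa=2wk/(h-k)>3/2$, and Eq.~\eqref{two} again holds.

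Now take $\bar w=w(r_i)$ in Eq.~\eqref{Gamma}. For $\kappa>0$, the condition $\Gamma<3$ is equivalent to $\kappa+4\bar w>3$. Thus $E^2(r_i)>1/3$.

For $a<0$, consider $Y=1-f+4u^2$, which obeys $rY'=2u^2(2\kappa-3)$. At the horizon $Y>1$. At $r_*$ we have $f=4p^2-b^2>4u^2$, so $Y<1$. Hence $\kappa<3/2$ somewhere between $r_H$ and $r_*$, and there $w\ge9/16$. Since $w$ increases with $r$, Result 3 applies.

We conclude that every Dymnikova or Fan-Wang BH with $l>0$ satisfies, for either sense of rotation,
\begin{equation}\label{final}
r_i<r_0,\qquad \epsilon_0<\epsilon<1-\frac1{\sqrt3}.
\end{equation}
The static efficiencies tabulated in Ref.~\cite{Kurmanov}, from $6.4\%$ to $11.4\%$, lie in this range.

\section{Final remarks and perspectives}\label{sez5}

We compared thin disks around BHs with a concave mass function to Kerr disks of equal mass and spin. The comparison is governed by the equatorial ratio $w=P_\perp/\rho$, as summarized in Tab.~\ref{tab}.

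\begin{table}[ht]
\caption{Bounds for BHs obeying Eq.~\eqref{hyp}. The subscript $0$ refers to Kerr with the same $m$ and $a$.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Rotation & Further assumption & Conclusion\\ \hline
either & none & $r_i\le r_0$\\
$a\ge0$ & none & $\epsilon\ge\epsilon_0$\\
$a<0$ & $w\ge9/16$ on the disk (optimal) & $\epsilon\ge\epsilon_0$\\
either & $w\ge\bar w$ at $r_i$ & $\epsilon\le\epsilon_{\max}(\bar w)$ (attained)\\
$a\ge0$ & $8/9\le w\le1$ for $r\ge r_0$, Eq.~\eqref{Q} & $\mathcal F$, $T$, $d\mathcal L_\infty/d\ln r$ above Kerr\\ \hline
\end{tabular}
\end{table}

For the Dymnikova and Fan-Wang families, the smaller ISCO and the larger efficiency hold throughout the BH parameter space. The larger flux, temperature and differential luminosity hold for all static and co-rotating disks.

Two consequences are relevant to observations. First, at known mass, a Kerr spin inferred from the efficiency or the inner radius of a co-rotating disk is an upper bound on the true spin. Second, within this class of metrics, an efficiency above $42.3\%$ requires $P_\perp<3\rho/4$ at the inner edge. This means a density that falls more slowly than $r^{-7/2}$ there.

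The results assume geodesic motion and zero inner torque. They concern the emitted radiation, and do not include photon capture or the effective optical metrics of NLED. The constants in Result 1 are not claimed to be optimal, and that result covers neither counter-rotating disks nor profiles with $w>1$, such as those of Bardeen and Hayward. Extending it to these cases, and to ray-traced spectra, is a natural next step.

\begin{thebibliography}{99}
\bibitem{Bardeen} J. M. Bardeen, in \emph{Proceedings of GR5} (Tbilisi, 1968), p. 174.
\bibitem{Hayward} S. A. Hayward, Phys. Rev. Lett. \textbf{96}, 031103 (2006).
\bibitem{Bronnikov} K. A. Bronnikov, Phys. Rev. D \textbf{63}, 044005 (2001).
\bibitem{Dymnikova} I. Dymnikova, Class. Quantum Grav. \textbf{21}, 4417 (2004).
\bibitem{FanWang} Z.-Y. Fan and X. Wang, Phys. Rev. D \textbf{94}, 124027 (2016).
\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. \textbf{16}, 2385 (1975).
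\bibitem{BambiModesto} C. Bambi and L. Modesto, Phys. Lett. B \textbf{721}, 329 (2013).
\bibitem{Novikov} I. D. Novikov and K. S. Thorne, in \emph{Black Holes (Les Astres Occlus)} (1973), p. 343.
\bibitem{Thorne} D. N. Page and K. S. Thorne, Astrophys. J. \textbf{191}, 499 (1974).
\bibitem{Kurmanov} Y. Kurmanov, K. Boshkayev, T. Konysbayev, O. Luongo, N. Saiyp, A. Urazalina, G. Ikhsan, and G. Suliyeva, arXiv:2404.15437.
\bibitem{Akbarieh} A. R. Akbarieh, M. Khoshragbaf, and M. Atazadeh, arXiv:2302.02784.
\bibitem{Boshkayev} K. Boshkayev et al., Eur. Phys. J. C \textbf{84}, 230 (2024), arXiv:2307.15003.
\bibitem{Li} Z. Li, arXiv:2412.08447.
\bibitem{CenSong} Y. Cen and Y. Song, arXiv:2505.02107.
\bibitem{Vertogradov} V. Vertogradov, arXiv:2603.01937.
\bibitem{Walia} R. Kumar Walia, B. Georgiev, and C.-k. Chan, arXiv:2607.11840.
\bibitem{Zaslavskii} O. B. Zaslavskii, arXiv:1506.00148.
\bibitem{Burinskii} A. Burinskii, E. Elizalde, S. R. Hildebrandt, and G. Magli, Phys. Rev. D \textbf{65}, 064039 (2002).
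\bibitem{Bardeen70} J. M. Bardeen, Nature \textbf{226}, 64 (1970).
\bibitem{BPT} J. M. Bardeen, W. H. Press, and S. A. Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
\bibitem{Kim} H.-C. Kim, B.-H. Lee, W. Lee, and Y. Lee, Phys. Rev. D \textbf{101}, 064067 (2020).
\end{thebibliography}

\end{document}
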